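\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\1}{{\bf 1}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\z}{{\bf z}}
\newcommand{\g}{{\bf g}}
\newcommand{\F}{{\cal F}}
\newcommand{\la}{\lambda}

\title{The spectral Tur\'an problem for unbalanced signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a finite family of unbalanced signed graphs. We study the unbalanced $\F$-free signed graphs with maximum index. When $\F$ consists of the unbalanced signings of an arbitrary $2$-connected graph $F$, we determine the unique extremal signed graph for every large order and, if $F\ne K_3$, for every large size. If $F$ has minimum degree at least $3$, the result for order $n\ge|V(F)|$ holds as soon as $n\ge2|V(F)|-5$. For an arbitrary $\F$, we reduce the problem for large order to finitely many patterns. This solves a problem of Xie and Liu and, for large size, two problems of Yang, Li and Chen.

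\vspace{5mm}
\noindent {\bf AMS Mathematics Subject Classification\,(2020):} 05C50, 05C22, 05C35
\end{abstract}

\section{Introduction}

A {\em signed graph} $\Gamma$ is a simple graph, called its {\em underlying graph}, in which every edge is declared positive or negative. The $(i,j)$ entry of its {\em adjacency matrix} $A(\Gamma)$ is $1$, $-1$ or $0$ according as $ij$ is a positive edge, a negative edge or not an edge. The largest eigenvalue $\la(\Gamma)$ of this matrix is the {\em index} of $\Gamma$. We regard an ordinary graph as a signed graph with only positive edges. A path or cycle is {\em negative} if it has an odd number of negative edges, and $\Gamma$ is {\em unbalanced} if it has a negative cycle. {\em Switching} reverses the signs of all edges in a cut. It changes neither the spectrum nor the signs of cycles. Containment and uniqueness are always understood up to switching and isomorphism, and subgraphs need not be induced.

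Throughout, $\F$ is a nonempty finite family of unbalanced signed graphs and $f$ is the largest order of a member of $\F$. A signed graph is {\em $\F$-free}, or simply {\em free}, if it contains no member of $\F$. It is {\em admissible} if it is free and unbalanced. The main example is the family $F^-$ of all unbalanced signed graphs with a given underlying graph $F$. We consider the signed form of the spectral Tur\'an problem.

\begin{problem}\label{prob}
Which admissible signed graphs of order $n$, or of size $m$, have the largest index?
\end{problem}

We call these signed graphs {\em extremal}. When the size is prescribed, isolated vertices are disregarded.

With nothing forbidden, Problem~\ref{prob} was solved by Brunetti and Stani\'c \cite{bs} for given order and by Wang, Peng and Hou \cite{wph} for given size. For given order, the family $F^-$ has been treated when $F$ is a triangle \cite{whl}, a larger complete graph \cite{cy,w,xh}, a longer cycle (see \cite{wl,whh} and the references in \cite{ylc2}), or a complete bipartite graph (see \cite{k2t,ql} and, for the general case, Wang and Belardo \cite{wb}). For given size, it has been treated for complete graphs by Zhang and Yuan \cite{zy}, and for $C_4$ and $K_{b,b}$ by Yang, Li and Chen \cite{ylc1,ylc2}. Several further cases have been posed as open problems. Xie and Liu \cite{xl} asked for the answer for given order when $t$ unbalanced copies of $K_{r+1}$ are forbidden, and found it for $r=3$. Yang, Li and Chen asked for the answer for given size when $F$ is any cycle \cite{ylc1} or any complete bipartite graph \cite{ylc2}.

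Each of these works concerns one kind of forbidden graph. Our purpose is to treat general families. The extremal signed graphs turn out to come from a short list, many members of which have appeared in the special cases above.

\begin{definition}\label{def:order}\rm
For $2\le d\le n-1$, let $\Gamma_{n,d}$ consist of $K_{n-1}$ and a further vertex, the {\em apex}, joined to it by one negative edge and $d-1$ positive edges. For $n\ge4$, let $\Sigma_n$ be obtained from $\Gamma_{n,2}$ by deleting the edge between the two neighbors of the apex. For $p\ge q\ge1$ and $0\le r\le q$, let $\Delta_n(p,q,r)$ consist of $K_{n-2}$ and two further vertices, joined by a negative edge, which are joined positively to $p$ and $q$ vertices of $K_{n-2}$, respectively, and have exactly $r$ common neighbors.
\end{definition}

Our first main result concerns given order.

\begin{theorem}\label{thm:order}
In {\rm(i)} let $n\ge\max(4,2f-5)$, and in {\rm(ii)--(iv)} let $n$ be sufficiently large.
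\begin{itemize}
\item[\rm(i)] If $\Gamma_{n,2}$ is free, then the unique extremal signed graph of order $n$ is $\Gamma_{n,d}$, where $d$ is the largest integer for which $\Gamma_{n,d}$ is free.
\item[\rm(ii)] If $\Gamma_{n,2}$ is not free but $\Sigma_n$ is, then the unique extremal signed graph is $\Sigma_n$.
\item[\rm(iii)] If $\Sigma_n$ is not free but some $\Delta_n(p,q,r)$ is, then the unique extremal signed graph is the free $\Delta_n(p,q,r)$ for which $(p^2+q^2,-pq,r)$ is lexicographically largest.
\item[\rm(iv)] For every $\F$, each extremal signed graph can be switched so that all but at most $L$ of its vertices form a positive clique whose members have the same positive and the same negative neighbors outside it. Here $L$ depends only on $f$.
\end{itemize}
\end{theorem}

The bound $2f-5$ is best possible for every $f\ge6$; see Remark~\ref{rem:sharp}. For the families not covered by (i)--(iii) we do not name the extremal signed graphs, but (iv) leaves only finitely many patterns, independent of $n$, to compare. The next corollary shows that (i)--(iii) cover $F^-$ for every $2$-connected graph $F$.

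\begin{corollary}\label{cor:order}
Let $F$ be a graph of order $f$ with a cycle, let $\F=F^-$, and let $\delta$ be the least degree in $F$ of a vertex lying on a cycle.
\begin{itemize}
\item[\rm(i)] If $\delta\ge3$ and $n\ge\max(f,2f-5)$, then the extremal signed graph is $\Gamma_{n,\delta-1}$.
\item[\rm(ii)] If $\delta=2$ and every vertex of degree $2$ on a cycle lies in a triangle, then it is $\Sigma_n$ for large $n$.
\item[\rm(iii)] In the remaining case, Theorem~\ref{thm:order}\,{\rm(iii)} applies provided that no triangle of $F$ has two vertices of degree $2$.
\end{itemize}
\end{corollary}

Theorem~\ref{thm:order}\,(i) also solves the problem of Xie and Liu, because $\Gamma_{n,d}$ has exactly $\binom{d-1}{r-1}$ unbalanced copies of $K_{r+1}$. Thus for $r\ge3$, $t\ge2$ and $n\ge2t(r+1)-5$, among unbalanced signed graphs with fewer than $t$ such copies, the index is maximized only by $\Gamma_{n,d}$, where $d$ is the largest integer with $\binom{d-1}{r-1}<t$.

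For given size, the constructions are built on the graphs which, by a theorem of Rowlinson \cite{r}, solve the unsigned problem with nothing forbidden.

\begin{definition}\label{def:size}\rm
For $j=\binom\ell2+i$ with $0\le i<\ell$, let $G_j$ consist of $K_\ell$ and, if $i>0$, a further vertex of degree $i$. Write $m=\binom k2+t$ with $2\le t\le k+1$. Let $X_m=\Gamma_{k+1,2}$ if $t=2$. If $t\ge3$, let
$$X_m=\Delta_{k+2}(t-2,1,1),\qquad Y_m=\Delta_{k+2}(t-2,1,0).$$
Finally, let $Z_m$ be obtained by identifying a vertex of a negative triangle with a vertex of maximum degree of $G_{m-3}$.
\end{definition}

\begin{theorem}\label{thm:size}
Suppose that, for large $n$, $\Delta_n(1,1,1)$ is free and $\Gamma_{n,n-1}$ is not. Then for all sufficiently large $m$, the unique extremal signed graph of size $m$ is the first free member of the list
\begin{equation}\label{eq:list}
X_m,\ \ Y_m,\ \ \Delta_{k+2}(t-3,2,r)\ \ (r=2,1,0),\ \ Z_m,
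\end{equation}
where $Y_m$ is omitted if $t=2$, and the three members after it are omitted if $t\le4$.
\end{theorem}

The hypothesis holds for $F^-$ whenever $F$ has a cycle and no triangle of $F$ has two vertices of degree $2$. This includes all $2$-connected graphs other than $K_3$, which is treated in \cite{zy}. In particular, we obtain the answers to both problems of Yang, Li and Chen for large $m$.

\begin{corollary}\label{cor:size}
Let $\F=F^-$ and let $m$ be sufficiently large.
\begin{itemize}
\item[\rm(i)] If $F$ has minimum degree at least $3$, for instance if $F=K_{a,b}$ with $a,b\ge3$, then the extremal signed graph is $X_m$.
\item[\rm(ii)] If $F=C_\ell$ with $\ell\ge4$, then it is $Z_m$.
\item[\rm(iii)] If $F=K_{2,b}$ with $b\ge3$, then it is $X_m$ for $3\le t\le b+1$, it is $\Delta_{k+2}(b-1,2,2)$ for $t=b+2$, and it is $Z_m$ otherwise.
\end{itemize}
\end{corollary}

We note that, for their particular graphs $F$, several of the earlier papers also cover small values of $n$ or $m$ which our theorems do not.

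In Section~\ref{sec:index} we estimate the index of signed graphs that are close to a positive clique. Theorem~\ref{thm:order} is proved in Section~\ref{sec:order}, and Theorem~\ref{thm:size} in Section~\ref{sec:size}.

\section{The index of nearly complete signed graphs}\label{sec:index}

For the signed graph $\Gamma$ under discussion, $V$ is its vertex set, and
$$A=A(\Gamma),\qquad\la=\la(\Gamma),\qquad s=\la+1.$$
We write $\x$ for an eigenvector of $\la$. After switching we may assume $\x\ge0$ (see \cite{st}), and then $\la$ is at most the index of the graph formed by the positive edges. We often use the Rayleigh principle in the following form: if $\x^\top A(\Gamma')\x\ge\x^\top A\x$, then $\la(\Gamma')\ge\la$, and equality requires $A(\Gamma')\x=\la\x$. A pair of distinct vertices is {\em deficient} if it is not a positive edge. Norms are Euclidean for vectors and spectral for matrices.

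\begin{lemma}\label{lem:pert}
Let $K\subseteq V$ and $N=|K|\to\infty$. Suppose that $A$ is the sum of the adjacency matrix of the positive clique on $K$ and a matrix $E$ with $O(N)$ nonzero entries. Put $\z=E\1_K$, where $\1_K$ is the indicator vector of $K$. Then $s=N+O(1)$ and
\begin{equation}\label{eq:pert}
s=N+\frac{1+O(1/N)}{N}\sum_{i\in K}z_i+\frac{1+o(1)}{N^2}\|\z\|^2.
\end{equation}
Moreover, $\x$ can be scaled so that $\sum_{i\in K}x_i=s$, and then
\begin{equation}\label{eq:vec}
\|\x-\1_K-\z/s\|=O(\|\z\|N^{-3/2})=o(1).
\end{equation}
\end{lemma}
\begin{proof}
Write $A+I=\1_K\1_K^\top+D$. Then $\|D\|\le\|E\|+1=O(\sqrt N)$ and $D\1_K=\z$. Hence $\|\z\|=O(N)$ and $s=N+O(\sqrt N)$, so $sI-D$ is invertible. As $(sI-D)\x=(\1_K^\top\x)\1_K$, we have $\1_K^\top\x\ne0$. With the stated scaling,
$$\x=s(sI-D)^{-1}\1_K=\1_K+\frac{\z}{s}+\frac1sD(sI-D)^{-1}\z,$$
which gives \eqref{eq:vec}. Multiplying by $\1_K^\top$, we find
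$$s=N+\frac1s\1_K^\top\z+\frac1s\z^\top(sI-D)^{-1}\z.$$
The last two terms are $O(1)$, and \eqref{eq:pert} follows.
\end{proof}

When only boundedly many edges are added to a clique, we need more terms.

\begin{lemma}\label{lem:bounded}
Let $\Gamma$ consist of a positive clique $K$ of order $N$, a bounded set $R$ of further vertices, and a bounded number of edges meeting $R$. Let $M$ and $A_R$ be the $K\times R$ and $R\times R$ blocks of $A$, and put $\g=M^\top\1$ and
$$\pi(\Gamma)=(\pi_1,\pi_2,\pi_3)=\big(\|\g\|^2,\ \g^\top A_R\g,\ \|A_R\g\|^2+\|M\g\|^2\big).$$
Then
$$\la=N-1+\frac{\pi_1}{N(N-1)}+\frac{\pi_2}{N(N-1)^2}+\frac{\pi_3}{N^4}+O(N^{-5}).$$
In particular, for the same large $N$, a lexicographically larger $\pi$ gives a larger index.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pert}, $s=N+O(N^{-2})$, and we may assume $\1^\top\x_K=s$. The eigenvalue equations are $\x_K=\1+M\x_R/s$ and $(s-1)\x_R=M^\top\x_K+A_R\x_R$. They give
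$$s-N=\frac1s\g^\top\x_R=\frac1s\,\g^\top\Big((s-1)I-A_R-\frac1sM^\top M\Big)^{-1}\g.$$
Replacing $s$ by $N$ on the right causes an error $O(N^{-5})$. Now expand the inverse as a geometric series.
\end{proof}

For example,
\begin{equation}\label{eq:piDelta}
\pi(\Delta_n(p,q,r))=(p^2+q^2,\ -2pq,\ p^2+q^2+p^3+q^3+2pqr).
\end{equation}

The next lemma says that the best way to remove a few edges from a clique is to remove a star. Its qualitative content is due to Rowlinson \cite{r} for $\epsilon=0$ and to Yang, Li and Chen \cite{ylc1} for $\epsilon=1$. We also need a bound on the gap.

\begin{lemma}\label{lem:star}
Let $H$ be a graph of order $N$ and size $h$, $1\le h\le N-2$, with an isolated vertex $a$. Let $\la_0(H)$ be the index of the complement of $H$. Let $\la_1(H)$ be the index of this complement with a negative triangle attached at $a$. Put $S=K_{1,h}\cup(N-h-1)K_1$. There is an absolute constant $c_0>0$ such that, if $N$ is large and $H\not\cong S$, then
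$$\la_\epsilon(H)\le\la_\epsilon(S)-c_0h^2/N^3\qquad(\epsilon=0,1).$$
\end{lemma}
\begin{proof}
If $\epsilon=1$, let the edge opposite to $a$ be the only negative edge. On vectors with equal entries at its two ends, $A+I$ acts as an irreducible nonnegative matrix, and the remaining eigenvalue of $A$ is $1$. So in both cases we may take $\x>0$, with $\sum_{i\in V(H)}x_i=s=N+O(1)$. From now on restrict $\x$ to $V(H)$ and put $B=A(H)$. The eigenvalue equations give
$$x_a=1+\frac{2\epsilon}{s^2-2},\qquad x_i=1-\frac{(B\x)_i}s\le1\quad(i\ne a).$$
Let $h_i$ be the degrees of $H$ and $P$ the number of unordered pairs of disjoint edges of $H$, so that $\sum h_i^2=h(h+1)-2P$. For $\omega_j=\1^\top B^j\x$ we obtain
\begin{equation}\label{eq:omega}
s=N-\frac{\omega_1}s+\frac{2\epsilon}{s^2-2},\quad \omega_1=2h-\frac{\omega_2}s,\quad \omega_2=h(h+1)-2P-\frac{\omega_3}s.
\end{equation}
For an edge $ij$ of $H$, the number of walks of length $3$ in $H$ that begin with $i,j$ is $\sum_{e\in E(H)}|e\cap N_H(j)|$. Every edge meeting $\{i,j\}$ contributes at least $1$ to this sum, and every edge inside $N_H(j)$ contributes $2$. Weighting by $x_i$ and summing over all ordered pairs $(i,j)$, we get
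$$\omega_3\ge h\omega_1-4P+T,$$
where $T=1$ if the edges of $H$ form a triangle (in which case all $x_i\ge1-2/s$), and $T=0$ otherwise. For $H=S$ we have $\omega_3=h\omega_1$ and $P=T=0$. Substitution in \eqref{eq:omega} yields
$$\Phi(s):=s+\frac{2hs-h(h+1)}{s^2-h}-\frac{2\epsilon}{s^2-2}\le N-\kappa,\qquad\kappa:=\frac{(2s-4)P+T}{s(s^2-h)},$$
and $\Phi(s)=N$ for $H=S$.

Since $\Phi'=1+O(1/N)$ at bounded distance from $N$, it remains to show that $\kappa=\Omega(h^2/N^3)$ if $H\not\cong S$. If $P=0$, then the edges of $H$ form a triangle and this is clear. Otherwise fix two disjoint edges. At most four edges meet both of them, so $P\ge\max(1,h-5)\ge h/6$. Hence $\kappa=\Omega(h/N^2)$, which suffices.
\end{proof}

\section{The extremal signed graphs of given order}\label{sec:order}

In this section we prove Theorem~\ref{thm:order} and Corollary~\ref{cor:order}. Part (i) of the theorem rests on the following statement, in which no forbidden family appears.

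\begin{theorem}\label{thm:contain}
Let $n\ge4$ and $2\le d\le n-1$, and let $\Gamma$ be an unbalanced signed graph of order $n$ with $\la(\Gamma)\ge\la(\Gamma_{n,d})$. Then either $\Gamma$ is $\Gamma_{n,d}$, or $\Gamma$ contains $\Gamma_{\ell,d+1}$ for some $\ell\ge\max(d+2,\,n/2+2)$.
\end{theorem}

In the proof we move deficient pairs into a star centered at a vertex with the least eigenvector entry. Ghorbani and Majidi \cite{gm} used this relocation for the negative edges of complete signed graphs. The normalization \eqref{eq:B} and its sum over all vertices also appear in \cite{wb}.

\begin{proof}
We have $s\ge n-1\ge3$. Take $\x\ge0$ with $\sum x_i=s$. Let $B=(b_{ij})=J-I-A$, where $J$ is the all ones matrix. Thus $b_{ij}$ is $0$, $1$ or $2$ for a positive edge, a nonadjacent pair or a negative edge, respectively. Then
\begin{equation}\label{eq:B}
s(1-x_i)=(B\x)_i\qquad(i\in V).
\end{equation}
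So all $x_i\le1$, and summing \eqref{eq:B} gives
\begin{equation}\label{eq:sum}
\sum_{\{i,j\}}b_{ij}(x_i+x_j)=s(n-s)\le\sum_ix_i.
\end{equation}
Let $v$ be a vertex with the least entry.

Suppose that $x_v=0$. Then $s=n-1$ and all other entries equal $1$. By \eqref{eq:B}, $\Gamma-v$ is a positive clique. The equation at $v$ shows that $v$ has equally many positive and negative edges, and it has some as $\Gamma$ is unbalanced. So $\Gamma$ is $\Gamma_{n,2}$ or contains $\Gamma_{n,3}$. For $d\ge3$ the indicator vector of $K_{n-1}$ is not an eigenvector of $\Gamma_{n,d}$, so that $\la(\Gamma_{n,d})>n-2=\la$. Hence $d=2$ and we are done. From now on $\x>0$.

\medskip\noindent{\em Claim. If some $n-d$ deficient pairs, including a negative edge $e_0$, form a forest, then $\Gamma$ is $\Gamma_{n,d}$.}

Regard the forest as spanning and root each of its components, taking $v$ as one of the roots. For an edge $e$ of the forest, let $c(e)$ be its end farther from the root. The vertices $c(e)$ are distinct and different from $v$. Let $\Gamma'$ be the signed graph on $V$ whose deficient pairs are the pairs $vc(e)$, with $vc(e_0)$ negative and the others nonadjacent. Then $\Gamma'$ is a copy of $\Gamma_{n,d}$, and its matrix $B'=J-I-A(\Gamma')$ satisfies $\x^\top B'\x\le\x^\top B\x$ by the choice of $v$.

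Since $\la(\Gamma')\le\la$, equality holds and $\x$ satisfies \eqref{eq:B} for $B'$ as well. Thus $\Gamma$ has no deficient pair outside the forest, $e_0$ is its only negative edge, and for each $e$ the end other than $c(e)$ has entry $x_v$. If $d=n-1$, this proves the Claim. If $d\le n-2$, then $(B'\x)_v\ge3x_v>(B'\x)_i$ for $i\ne v$. So $v$ is the only vertex with entry $x_v$, and $\Gamma=\Gamma'$. The Claim follows.

\medskip
Assume now that $\Gamma$ is not $\Gamma_{n,d}$. Call a vertex set {\em good} if it induces a complete graph with exactly one negative edge. Every vertex outside a maximal good set $Q_0$ is in a deficient pair with a vertex of $Q_0$. One such pair for each outside vertex, together with the negative edge of $Q_0$, gives a forest with $n-|Q_0|+1$ edges. By the Claim,
\begin{equation}\label{eq:good}
\hbox{every maximal good set has at least $d+2$ vertices.}
\end{equation}

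Next, let $V\setminus\{v\}=Q\cup W$ be a partition in which every vertex of $W$ is in a deficient pair with a vertex of $Q$. Let $\nu$ be the number of negative edges inside $Q$, and put $b_v=\sum_jb_{vj}$. Consider the left side of \eqref{eq:sum}. The pairs between $W$ and $Q$ contribute at least $\sum_{w\in W}x_w+|W|x_v$. The pairs containing $v$ contribute $s(1-x_v)+b_vx_v$, and those inside $Q$ contribute at least $4\nu x_v$. Therefore
\begin{equation}\label{eq:QW}
(|W|+b_v-1+4\nu)x_v+s(1-x_v)\le\sum_{i\in Q}x_i.
\end{equation}
If $Q$ contains an end of a negative edge, then the right side is less than $|Q|$ by \eqref{eq:B}. As $s\ge|Q|$ and $0<x_v\le1$, we then get
\begin{equation}\label{eq:QW2}
|Q|\ge|W|+b_v+4\nu.
\end{equation}
Note also that $b_v\ge1$, because $x_v<1$.

Suppose that $\Gamma-v$ has a negative edge, and let $Q$ be a maximal good set of $\Gamma-v$. By \eqref{eq:QW2}, $|Q|\ge|W|+5$, that is, $|Q|\ge n/2+2$. Extend $Q$ to a maximal good set of $\Gamma$, of order $\ell$ say. By \eqref{eq:good}, $\ell\ge d+2$, and this set contains $\Gamma_{\ell,d+1}$, as required.

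Otherwise there is a negative edge $uv$. Take a maximal good set $Q_0$ containing $u$ and $v$, and extend $Q_0\setminus\{v\}$ to a maximal positive clique $Q$ of $\Gamma-v$. By \eqref{eq:good}, $|Q|\ge d+1\ge3$ and $\Gamma$ contains $\Gamma_{|Q|+1,d+1}$. So it suffices to show that $|Q|\ge|W|+3$. If $b_v\ge3$, this follows from \eqref{eq:QW2}. If $b_v=2$, then $s(1-x_v)=2x_u$ and $s(1-x_u)\ge2x_v$. Hence $(s-2)(x_v-x_u)\ge0$, and so $x_u=x_v=s/(s+2)$. By \eqref{eq:B}, the right side of \eqref{eq:QW} is at most $|Q|-(|W|+2)x_v/s$. Consequently
$$|Q|\ge\frac{(|W|+3)s+|W|+2}{s+2}=|W|+2+\frac{s-|W|-2}{s+2}>|W|+2,$$
since $s\ge|Q|+|W|\ge|W|+3$.
\end{proof}

\begin{remark}\label{rem:sharp}\rm
Theorem~\ref{thm:order}\,(i) fails for $n=2f-6$ when $f\ge6$. Let $\F=\{\Gamma_{f,3}\}$, so that $d=2$. The eigenvalue equations give $\la(\Gamma_{n,2})=n-2$. Delete from $\Gamma_{n,n-1}$ a matching of $f-5$ edges that avoids the ends of the negative edge. The result is unbalanced. It is free because its largest balanced clique has order $f-2$. The row sums of its adjacency matrix have average $n-2$ and are not all equal, so its index exceeds $n-2$.
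\end{remark}

\begin{remark}\label{rem:free}\rm
A subgraph of $\Gamma_{n,2}$ of order at most $f$ is contained in $\Gamma_{f+3,2}$, and likewise for $\Sigma_n$. So for $n\ge f+3$, whether these signed graphs are free does not depend on $n$. Also, $\Delta_n(p,q,r)$ contains $\Sigma_{f+3}$ if $p>f$.

Let $C\subseteq V$ induce a graph with only positive edges in which at least $f+2$ vertices are adjacent to all others. Call a vertex outside $C$ {\em mixed} if it has a positive neighbor $a$ and a negative neighbor $b$ in $C$. If such a vertex exists, then $\Gamma$ contains $\Sigma_{f+3}$. If moreover $a$ and $b$ are adjacent, then $\Gamma$ contains $\Gamma_{f+3,2}$.
\end{remark}

To prove a statement for all large $n$ (or $m$), it is enough to show that every sequence of extremal signed graphs with $n\to\infty$ (or $m\to\infty$) has a subsequence on which it holds. We therefore pass to subsequences freely.

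\begin{proof}[\bf Proof of Theorem~\ref{thm:order}]
(i) Suppose that an extremal $\Gamma$ is not $\Gamma_{n,d}$. By Theorem~\ref{thm:contain}, it contains $\Gamma_{\ell,d+1}$ with $\ell\ge\lceil n/2\rceil+2\ge f$. By the choice of $d$, $\Gamma_{n,d+1}$ contains a member of $\F$. This member also embeds in $\Gamma_{\ell,d+1}$: keep the apex and its neighbors, and send the other vertices to unused vertices of the clique. This is a contradiction.

(iv) Let $\Gamma$ be extremal, with $\x\ge0$. The disjoint union of $K_{n-f-1}$ and a negative cycle of length $f+1$ is admissible, so $\la\ge n-f-2$. By Stanley's bound \cite{sta}, a graph with index $\rho$ has at least $\rho(\rho+1)/2$ edges. Applied to the positive edges, this shows that $\Gamma$ has at most $(f+1)n$ deficient pairs.

Let $S_0$ be the set of vertices in more than $n/10$ deficient pairs, so $|S_0|\le20(f+1)$. There is a negative cycle with at most three vertices outside $S_0$. Indeed, if a negative cycle has at least two vertices outside $S_0$, they cut it into paths, one of which is negative. The ends of this path have a common positive neighbor off the path, which closes it up. Let $S$ be the union of $S_0$ and such a cycle. Then $|S|\le20f+23$ and $\Gamma[S]$ is unbalanced. Put $K=V\setminus S$ and $N=|K|$.

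The {\em type} of $w\in K$ is the vector $(A_{iw})_{i\in S}$. We may assume that $\Gamma[S]$ is fixed and that the proportion of vertices of each type $\tau$ tends to a limit $p_\tau$. Put $\bar\tau=\sum p_\tau\tau$. In the notation of Lemma~\ref{lem:pert}, $\beta_i:=-z_i/N\in[0,1/4]$ for $i\in K$, and
\begin{equation}\label{eq:types}
\la=N-1+\|\bar\tau\|^2-\sum_{i\in K}\beta_i(1-\beta_i)+o(1).
\end{equation}
Let $\Gamma^\tau$ be obtained by making $K$ a positive clique with all vertices of type $\tau$. Its index is $N-1+\|\tau\|^2+o(1)$. It is admissible whenever $\Gamma$ has a positive clique of $f$ vertices of type $\tau$. By Tur\'an's theorem this holds if $p_\tau>0$, since there are only $O(n)$ deficient pairs. On the other hand,
$$\sum p_\tau\|\tau\|^2=\|\bar\tau\|^2+\sum p_\tau\|\tau-\bar\tau\|^2.$$
So extremality and \eqref{eq:types} imply that a single type $\tau$ has $p_\tau=1$, and that $\sum\beta_i=o(1)$. Thus $K$ contains $o(n)$ deficient pairs. By \eqref{eq:vec}, $x_i=1+o(1)$ uniformly on $K$, and $x_i=\tau_i+o(1)$ on $S$. In particular $\tau$ is a $(0,1)$-vector. Put $R=\{i\in S:\tau_i=0\}$ and $C=V\setminus R$.

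Let $U$ be the set of vertices of $K$ that lie in a deficient pair inside $C$. Form $\Gamma'$ by making $K$ a positive clique and giving each vertex of $U$ the type $\tau$. The set $K\setminus U$ has $n-o(n)$ vertices of type $\tau$. In any subgraph of $\Gamma'$ of order at most $f$, the vertices of $U$ can be replaced by unused vertices of this kind, which gives a subgraph of $\Gamma'-U=\Gamma-U$. So $\Gamma'$ is admissible. In passing to $\Gamma'$, at least $|U|/2$ deficient pairs inside $C$ become positive, and all other changes are between $U$ and $R$. Hence $\x^\top A\x$ increases by at least $(1-o(1))|U|$, and so $U=\emptyset$.

It follows that $K$ is a positive clique and that any other type $\tau'$ occurring in $K$ has $\|\tau'\|^2\ge\|\tau\|^2+1$. Such a type occurs fewer than $f$ times, as otherwise $\Gamma^{\tau'}$ would be admissible with a larger index. This proves (iv) with $L=20f+23+3^{20f+23}f$.

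For (ii) and (iii) we keep this notation. Now $\Gamma_{f+3,2}$ is not free. So $C$ contains no negative edge, since such an edge would form a good set with $K$. The number $h$ of nonadjacent pairs in $C$ and the number of edges meeting $R$ are bounded. By Lemma~\ref{lem:pert},
\begin{equation}\label{eq:Rh}
\la=n-|R|-1-2h/n+O(n^{-2}).
\end{equation}
As $\Gamma$ is unbalanced, either $|R|\ge2$, or $R$ consists of one mixed vertex.

(ii) We have $\la\ge\la(\Sigma_n)=n-2-2/n+O(n^{-2})$, so $|R|=1$ and $h\le1$. By Remark~\ref{rem:free}, no positive neighbor of the mixed vertex is adjacent to a negative neighbor. Thus it has exactly one of each, and $\Gamma$ is $\Sigma_n$.

(iii) By Remark~\ref{rem:free} there is no mixed vertex. Since $\la\ge n-3$, \eqref{eq:Rh} gives $|R|=2$ and $h=0$. Switch so that all edges between $R$ and $C$ are positive. As $\Gamma$ is unbalanced, it is some $\Delta_n(p,q,r)$. All free signed graphs of this form have $p\le f$, so Lemma~\ref{lem:bounded} and \eqref{eq:piDelta} finish the proof.
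\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:order}]
A copy of $F$ in $\Gamma_{n,d}$ or $\Sigma_n$ is unbalanced exactly when the negative edge lies on a cycle of the copy. So for $n\ge f$, $\Gamma_{n,d}$ is free if and only if $d<\delta$. Similarly, $\Sigma_n$ is free if and only if no vertex of degree $2$ on a cycle of $F$ has nonadjacent neighbors. The only negative cycle of $\Delta_n(1,1,1)$ is a triangle with two vertices of degree $2$, so this signed graph is free in (iii). Now apply Theorem~\ref{thm:order}.
\end{proof}

\section{The extremal signed graphs of given size}\label{sec:size}

In this section $\F$ satisfies the hypothesis of Theorem~\ref{thm:size}, $\Gamma$ runs through a sequence of extremal signed graphs of size $m\to\infty$, and $\x\ge0$. The hypothesis implies that $\Gamma_{f,f-1}$ is not free. It also implies that attaching a negative triangle at any vertex of any ordinary graph gives an admissible signed graph. If that vertex has a positive entry in a Perron vector, the index strictly increases. Hence
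\begin{equation}\label{eq:E}
\la(G)<\la\quad\hbox{for every graph $G$ with at most $m-3$ edges.}
\end{equation}
In particular, $\Gamma$ has at most two negative edges. The same observation is used in \cite{ylc2}.

We begin with the approximate structure of $\Gamma$. A vertex of a set $C$ is {\em full} if it is adjacent to all other vertices of $C$.

\begin{lemma}\label{lem:structure}
Along a subsequence, one of the following holds.
\begin{itemize}
\item[\rm(a)] $\Gamma$ consists of a positive clique and a fixed number of further edges.
\item[\rm(b)] There is a set $C\subseteq V$ with no negative edge, with between $1$ and $|C|-2$ nonadjacent pairs, and whose number of full vertices tends to infinity. After scaling, $x_i=1+o(1)$ uniformly on $C$, apart from at most one entry, which is at most $1+o(1)$. Moreover, $\mu:=\min_{i\in C}x_i>0$ and $\max_{w\notin C}x_w=o(\mu)$.
\end{itemize}
\end{lemma}
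\begin{proof}
By \eqref{eq:E}, $\la>\la(G_{m-3})\ge\sqrt{2m}-O(1)$. Let $G$ be the underlying graph of $\Gamma$, with degrees $d_j$, and scale $\x$ so that its largest entry is $1$. We have $\la\x\le A(G)\x$, and so $\la(\la+1)\x\le(A(G)+I)A(G)\x$. At a vertex with entry $1$, this gives $\la(\la+1)\le\sum d_jx_j$. Therefore
\begin{equation}\label{eq:def}
\sum_jd_j(1-x_j)=O(\sqrt m).
\end{equation}
Let $K=\{j:x_j>1/2\}$ and $N=|K|$. Let $c$ be the number of edges not inside $K$. Let $H$ be the graph of nonadjacent pairs in $K$, with size $h$ and degrees $h_i$. Thus $m=\binom N2-h+c$.

By \eqref{eq:def}, $c=O(\sqrt m)$. Since $d_j\ge\la x_j$, \eqref{eq:def} also gives $\sum_{j\in K}(1-x_j)=O(1)$, while $\sum_jx_j\le2m/\la$. So $N\le\sqrt{2m}+O(1)$. It follows that $N=\sqrt{2m}+O(1)$ and $h,c=O(N)$. Thus Lemma~\ref{lem:pert} applies to $K$. We adopt its scaling, which differs from the present one by a factor $1+o(1)$. By \eqref{eq:vec} and the definition of $K$, $|z_i|\le(1/2+o(1))N$ for all $i$.

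We may assume that
$$\frac cN\to\alpha,\quad\frac hN\to\beta,\quad\max_{i\notin K}\frac{|z_i|}N\to\alpha',\quad\max_{i\in K}\frac{h_i}N\to\beta'.$$
For $i\in K$ we have $z_i=-h_i$, except for bounded errors at no more than four vertices. Hence $\alpha'\le\min(\alpha,1/2)$ and $\beta'\le\min(\beta,1/2)$. As $\la(H)\le\sqrt{2h}$,
$$\sum_ih_i^2=\sum_{ij\in E(H)}(h_i+h_j)\le h\max_ih_i+\sum_{ij\in E(H)}\sqrt{h_ih_j}\le h\max_ih_i+h\sqrt{2h}.$$
Also $\sum_{i\notin K}|z_i|\le c$. So \eqref{eq:pert} gives
$$\la\le N-1-2\beta+\beta\beta'+\alpha\alpha'+o(1).$$
On the other hand, \eqref{eq:pert} gives $\la(G_j)=\ell-1+i^2/\ell^2+o(1)$ in the notation of Definition~\ref{def:size}. Thus
$$\la(G_{m-3})=N-1+\alpha-\beta-\psi(\alpha-\beta)+o(1),$$
where $\psi$ is the continuous function of period $1$ with $\psi(y)=y(1-y)$ on $[0,1]$. Comparing the two estimates, we obtain
\begin{equation}\label{eq:psi}
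\alpha(1-\alpha')+\beta(1-\beta')\le\psi(\alpha-\beta).
\end{equation}
Since $\psi\le1/4$, this implies $\alpha+\beta\le1/2$. The left side of \eqref{eq:psi} is then at least $\psi(\alpha)+\psi(\beta)$. The right side is at most $\psi(\max(\alpha,\beta))$, as $\psi$ is even and increases on $[0,1/2]$. Therefore $\min(\alpha,\beta)=0$, $\alpha'=\alpha$ and $\beta'=\beta$. We may assume that one of the following cases occurs throughout.

If $\alpha=0$ and $h\ge1$, take $C=K$. All but $o(N)$ of the $(\beta+o(1))N$ edges of $H$ meet one vertex.

If $\alpha>0$, then $h=o(N)$, and some $u\notin K$ has $(\alpha+o(1))N$ neighbors in $K$. Only $o(N)$ other edges are not inside $K$. Take $C=K\cup\{u\}$.

If $\alpha=h=0$, then $K$ is a clique. It is positive, for otherwise it would contain $\Gamma_{f,f-1}$. If $c$ is bounded, we obtain (a). So let $c\to\infty$. Applying \eqref{eq:pert} to $\Gamma$ and to $G_{m-3}$, we get $\|\z\|^2\ge(1-o(1))c^2$. Since $\sum|z_i|\le c$ and all $z_i\ge-2$, some $u\notin K$ has $z_u=(1-o(1))c$, and all other $z_i$ are $o(c)$. By \eqref{eq:vec}, $x_u=(1+o(1))c/N$, and the other entries outside $K$ are $o(c/N)$. Take $C=K\cup\{u\}$.

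In each case in which $C$ was defined, it has the required numbers of nonadjacent pairs and full vertices, and the assertions on $\x$ follow from \eqref{eq:vec}. Finally, a negative edge in $C$, together with $f-2$ full vertices that meet no negative edge, would form $\Gamma_{f,f-1}$.
\end{proof}

It remains to find the exact structure in each of the two cases.

\begin{proof}[\bf Proof of Theorem~\ref{thm:size}]
{\em Case {\rm(a)}.} Since $\Gamma$ is unbalanced, at least two edges lie outside the clique $K$. So $|K|=k$ and there are $t$ further edges. If $t=2$, then $\Gamma$ is $X_m$. Let $t\ge3$. We use the notation of Lemma~\ref{lem:bounded}.

Suppose that there is a mixed vertex. Then $\pi_1\le(t-2)^2$. Also $\Gamma_{k+2,2}$ is free by Remark~\ref{rem:free}, and hence so is its subgraph $X_m$, which has $\pi_1=(t-2)^2+1$. This contradicts extremality. So we may switch to make all edges between $R$ and $K$ positive.

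The triple of the admissible signed graph $Z_m$ begins with $(t-3)^2+2$ and $-2$. Hence $\pi_1\ge(t-3)^2+2$. If $R$ contains three or more edges, then $\pi_1\le(t-3)^2$. So $R$ contains no cycle, and as $\Gamma$ is unbalanced, at least two entries of $\g$ are nonzero. If $R$ contains two edges, then $\pi_1\le(t-3)^2+1$. Thus $R$ contains exactly one edge $uv$, which is negative, and $g_u,g_v\ge1$.

The nonzero entries of $\g$ form a partition of $t-1$ into at least two parts. If no part exceeds $t-4$, then $\pi_1\le4$ for $t=5$, $\pi_1\le9$ for $t=6$, and $\pi_1\le(t-4)^2+9$ for $t\ge7$. So the only possible partitions are
$$(t-2,1),\qquad(t-3,2),\qquad(t-3,1,1),\qquad(3,3)\ \hbox{ with }t=7.$$
The first two give members of the list \eqref{eq:list}. The last two have the same $\pi_1$ as $Z_m$, so $\pi_2=-2g_ug_v\ge-2$. This leaves $(t-3,1,1)$ with $g_u=g_v=1$. Here $\pi_3$ is largest exactly when $u$ and $v$ have the same neighbor in $K$ and this neighbor is adjacent to the third vertex of $R$, that is, for $Z_m$.

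Thus $\Gamma$ belongs to \eqref{eq:list}. By \eqref{eq:piDelta}, $\pi$ strictly decreases along this list, except that $Z_m=X_m$ for $t=3$. So $\Gamma$ is its first free member.

\medskip
{\em Case {\rm(b)}.} Now let $N=|C|$, let $H$ be the complement of $\Gamma[C]$, and let $h$ be its size. Let $e$ be the number of edges of $\Gamma$ not inside $C$, so $e\ge2$. Each of these edges $ij$ has $x_ix_j=o(\mu)$, whereas each edge $ij$ of $H$ has $x_ix_j\ge(1-o(1))\mu$. Consequently:
\begin{itemize}
\item[$(*)$] If, in the underlying graph of $\Gamma$, we delete at most four edges not inside $C$ and add one edge of $H$, then the resulting graph has index greater than $\la$.
\end{itemize}
By \eqref{eq:E}, it follows that $e\le3$. The eigenvalue equations on $C$ therefore read
\begin{equation}\label{eq:C}
sx_i=\sum_{j\in C}x_j-\sum_{j\in N_H(i)}x_j+o(\mu).
\end{equation}
In particular, full vertices have larger entries than all other vertices of $C$.

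Suppose first that $e=2$. Then a single vertex $w$ lies outside $C$, with a positive neighbor $a$ and a negative neighbor $b$. Counting edges gives $N=k+1$ and $t-2=k-h\ge1$, and $G_{m-2}$ is the complement of $K_{1,h}\cup(N-h-1)K_1$. By Remark~\ref{rem:free}, $\Sigma_{k+2}$ is free, and so is its subgraph $Y_m$. Hence $\la\ge\la(G_{m-2})$. By \eqref{eq:C}, $x_w=(x_a-x_b)/\la=O(h/N^2)$. Since
$$\la\|\x_C\|^2=\x_C^\top A(\Gamma[C])\x_C+\la x_w^2,$$
we get $\la\le\la(\Gamma[C])+O(h^2/N^4)$. By Lemma~\ref{lem:star}, the edges of $H$ form a star. So $C$ has $t-2$ full vertices, and $t\to\infty$.

If $\Gamma_{f+3,2}$ is not free, then neither is $X_m$, which contains it. Also $a$ and $b$ are nonadjacent, so $\Gamma$ is $Y_m$, as required.

If $\Gamma_{f+3,2}$ is free, reattach the positive edge at $w$ to a vertex of $C$ with the largest entry, and the negative edge to one with the least entry. The result is admissible and $\x^\top A\x$ does not decrease. So $\x$ remains an eigenvector for $\la$, and the equation at $w$ shows that $x_a$ and $x_b$ were already the largest and the least entries on $C$. Thus $a$ is full and $b$ is not. If $h\ge2$, then by \eqref{eq:C} the leaves of the star have entries $1+o(1)$. The second sum in \eqref{eq:C} is then at least $2-o(1)$ at the center and at most $1+o(1)$ elsewhere, so $b$ is the center. Hence $\Gamma$ is $X_m$.

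Suppose now that $e=3$. By $(*)$, adding an edge to $\Gamma[C]$ gives a graph of size $m-2$ with index greater than $\la$. Join a new vertex to it by one positive and one negative edge, using two nonadjacent vertices if $h\ge2$. The result is unbalanced, so it cannot be free. We conclude that
\begin{equation}\label{eq:notfree}
\hbox{$\Gamma_{f+3,2}$ is not free, and if $h\ge2$, then $\Sigma_{f+3}$ is not free.}
\end{equation}
Let $\rho$ be the norm of the restriction of $\x$ to $V\setminus C$. By \eqref{eq:E}, $\rho>0$ and some edge joins $C$ to $V\setminus C$.

There is no mixed vertex. Otherwise $h=1$ by \eqref{eq:notfree}, so all entries on $C$ are $1+o(1)$ by \eqref{eq:C}. The three edges not inside $C$ then contribute at most $(1+o(1))\rho$ to $\frac12\x^\top A\x$. Replace $V\setminus C$ by two vertices with entries $\rho/\sqrt2$, joined negatively to each other and positively to one vertex of $C$. This gives an admissible signed graph and preserves the norm of the vector. The contribution becomes $(\sqrt2+o(1))\rho$, contradicting extremality.

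Hence the three edges form a negative path $aw_1w_2b$ with $a,b\in C$, or a negative triangle if $a=b$. The equations at $w_1$ and $w_2$, together with $\x\ge0$, show that $aw_1$ and $bw_2$ are positive and that $x_{w_1},x_{w_2}>0$. Reattach both of these edges to a vertex $a'\in C$ with the largest entry. The result is admissible and $\x^\top A\x$ does not decrease. So $\x$ remains an eigenvector for $\la$, and the equation at $a'$ forces $a=b=a'$. As $a'$ is full, Lemma~\ref{lem:star} with $\epsilon=1$ shows that $\Gamma$ is $Z_m$.

It remains to check that no earlier member of \eqref{eq:list} is free. If $h=1$, then $t=2$, and the only earlier member is $\Gamma_{k+1,2}$. If $h\ge2$, then $t-3$ is the number of full vertices, which tends to infinity, so all five earlier members contain $\Sigma_{f+3}$. In both cases \eqref{eq:notfree} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:size}]
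The negative edge of $X_m$ has an end of degree $2$, which gives (i). In (ii) and (iii), $\Gamma_{k+1,2}$ is not free, and every edge of $F$ lies on a cycle. So for large $k$, $\Delta_{k+2}(p,q,r)$ contains a negative $C_\ell$ if and only if $p+q-r\ge2$. It contains an unbalanced $K_{2,b}$ if and only if $p\ge b-1$ and $p+q-r\ge b$. The assertions can now be read off from \eqref{eq:list}.
\end{proof}

\end{document}
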